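\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{microtype,amssymb,amsfonts,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The Klainerman--Machedon bound at finite $N$]{The Klainerman--Machedon bound for the quantum BBGKY hierarchy at finite $N$: all scalings and the sharp frequency exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

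\begin{abstract}
We study $N$ bosons in $\R^3$ with a repulsive pair interaction $N^{3\beta-1}V(N^\beta\cdot)$. For every $\beta>0$, including the Gross--Pitaevskii value $\beta=1$, we prove the Klainerman--Machedon space-time bound for the $N$-body marginals themselves, uniformly in $N$, at all frequencies up to $N^{2/3-\varepsilon}$. We assume only that the initial state lies in a spectral subspace of energy $O(N)$, and the constants depend on $V$ only through its integral. The exponent $2/3$ is sharp: for $2/3<\beta\le1$ the bound fails at frequency $N^{2/3+\varepsilon}$. X.~Chen and J.~Holmer proved the frequency localized bound for $\beta<2/3$ and a fixed cutoff, assuming an energy condition on the solution at all times. Our proof combines a Feynman--Kac expansion over imaginary times of order $1/N$ with dispersive estimates for one and two particles. It uses neither the board game nor any knowledge of the limiting equation.
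\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\psi_N(t)=e^{-itH_N}\psi_{N,0}$, where $\psi_{N,0}\in L^2(\R^{3N})$ is symmetric and normalized, and
\[
H_N=-\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{1\le i<j\le N}V_N(x_i-x_j).
\]
The usual choice is $V_N(x)=N^{3\beta}V(N^\beta x)$ with $V$ even, and $\beta=1$ is the Gross--Pitaevskii scaling. Let $\gamma_N^{(k)}(t)$ be the $k$-particle marginal of $\psi_N(t)$. For $U\in L^1(\R^3)$ and $j\le k$ put
\[
B^+_{U,j}\gamma^{(k+1)}(\bx_k;\bx_k')=\int U(z)\,\gamma^{(k+1)}(\bx_k,x_j+z;\bx_k',x_j+z)\,dz ,
\]
and define $B^-_{U,j}$ in the same way with $x_j'+z$ in place of $x_j+z$. Write $B_{N,j,k+1}=B^+_{V_N,j}-B^-_{V_N,j}$ and $B_{j,k+1}=B^+_{\delta,j}-B^-_{\delta,j}$. The marginals solve the BBGKY hierarchy
\begin{equation}\label{bbgky}
\begin{aligned}
i\partial_t\gamma_N^{(k)}={}&[-\Delta_{\bx_k},\gamma_N^{(k)}]+\frac1N\sum_{i<j\le k}[V_N(x_i-x_j),\gamma_N^{(k)}]\\
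&+\frac{N-k}{N}\sum_{j\le k}B_{N,j,k+1}\gamma_N^{(k+1)} .
\end{aligned}
\end{equation}
Let $R^{(k)}=\prod_{j\le k}|\nabla_{x_j}||\nabla_{x_j'}|$. Klainerman and Machedon \cite{KM} proved uniqueness for the limiting Gross--Pitaevskii hierarchy among solutions that satisfy
\begin{equation}\label{KM}
\int_0^T\|R^{(k)}B_{j,k+1}\gamma^{(k+1)}(t)\|_{L^2}\,dt\le C^k .
\end{equation}
To apply their theorem one has to extract \eqref{KM} from the $N$-body dynamics. Chen and Holmer \cite{CH1} formulated this problem as follows. Limit points are defined in Appendix~\ref{app}.

\begin{conjecture}[Klainerman--Machedon]\label{conj}
Let $0<\beta\le1$. If, for each $k$ and all $N\ge N_0(k)$,
\begin{equation}\label{EC}
\sup_t\ \Tr\prod_{j\le k}(1-\Delta_{x_j})\,\gamma_N^{(k)}(t)\le C_0^k ,
\end{equation}
then all limit points of the marginals satisfy \eqref{KM} for each finite $T$.
\end{conjecture}

The two-dimensional analogue is due to Kirkpatrick, Schlein and Staffilani \cite{KSS}. In three dimensions the conjecture was proved for $\beta<1/4$ by T.~Chen and Pavlovi\'c \cite{CP}, for $\beta\le2/7$ by X.~Chen \cite{C}, and for $\beta<2/3$ and $V\in L^1\cap W^{2,\frac65+}$ by Chen and Holmer \cite{CH1}. Chen and Holmer later reached all $\beta<1$ in \cite{CH2}, with \eqref{EC} replaced by a similar hypothesis on the marginals divided by a Jastrow factor.

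Behind these results are estimates at finite $N$. Let $P^{(k)}_{\le M}$ restrict each of the $2k$ frequencies to the ball of radius $M$. The main theorem of \cite{CH1} follows from \cite[Theorem 2.1]{CH1}, which bounds $P^{(k)}_{\le M}R^{(k)}B_{N,j,k+1}\gamma_N^{(k+1)}$ in $L^1_tL^2$ for fixed $M$ and $N\ge N_0(M)$, provided that $\beta<2/3$ and the energy condition holds. For $V\ge0$ and $\beta<3/5$, condition \eqref{EC} was derived in \cite{EESY,ESY1} from the assumption
\begin{equation}\label{data}
\la\psi_{N,0},H_N^m\psi_{N,0}\ra\le(EN)^m\qquad\text{for all }m\ge1
\end{equation}
on the data. At $\beta=1$, short-range correlations make \eqref{EC} false for condensates; see \cite[\S2]{ESY3} and \cite[\S1]{CH2}.

We prove the finite $N$ estimate from \eqref{data} alone, for every $\beta$, and in a range of frequencies whose exponent is optimal.

\begin{theorem}[Main theorem]\label{main}
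For $A,E,\varepsilon>0$ there are a constant $C$ and integers $N_0(k)$ with the following property. Let $k\ge1$ and $N\ge N_0(k)$. Let $V_N\in L^1\cap L^2$ be any even nonnegative function with $\|V_N\|_{L^1}\le A$, and let $\psi_{N,0}$ satisfy \eqref{data}. Then for $1\le M\le N^{2/3-\varepsilon}$,
\begin{equation}\label{main-energy}
\sup_t\ \Tr\prod_{j\le k}\min(1-\Delta_{x_j},M^2)\,\gamma_N^{(k)}(t)\le C^k ,
\end{equation}
and for all $T>0$, $j\le k$ and $U\in L^1$,
\begin{equation}\label{main-KM}
\int_0^T\|P^{(k)}_{\le M}R^{(k)}B^\pm_{U,j}\gamma_N^{(k+1)}(t)\|_{L^2}\,dt\le C^k\lceil T\rceil\,\|U\|_{L^1}.
\end{equation}
\end{theorem}

The choice $U=V_N$ gives the bound for $B_{N,j,k+1}$. The theorem applies to $V_N=N^{3\beta}V(N^\beta\cdot)$ for all $\beta>0$ and all even $0\le V\in L^1\cap L^2$. No smallness, smoothness or condensation is assumed. The condition $V_N\in L^2$ is only qualitative: it makes $H^2$ the domain of $H_N$.

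\begin{theorem}[Sharpness]\label{sharp}
Let $V\ge0$ be even, bounded, compactly supported and not zero almost everywhere. Let $V_N=N^{3\beta}V(N^\beta\cdot)$ with $2/3<\beta\le1$, and let $0<\varepsilon<\min(\beta-\frac23,\frac1{12})$. Then there are $E,c,T_0>0$ and data satisfying \eqref{data} such that, for $M=N^{2/3+\varepsilon}$ and all large $N$,
\[
\|P^{(2)}_{\le M}R^{(2)}B_{N,1,3}\gamma_N^{(3)}(t)\|_{L^2}\ge cN^{3\varepsilon/2},\qquad 0\le t\le T_0 .
\]
\end{theorem}

We do not decide what happens in the window $M=N^{2/3+o(1)}$. Letting $N\to\infty$ in Theorem~\ref{main} gives the conclusion of Conjecture~\ref{conj} without \eqref{EC}.

\begin{corollary}\label{limit}
Let $V_N$ be as in Theorem~\ref{main}, and suppose that $\|\mathbf 1_{(EN,\infty)}(H_N)\psi_{N,0}\|\to0$ for some $E$. Then every limit point satisfies \eqref{KM} for each finite $T$.
\end{corollary}

For limit points there is also an indirect route. T.~Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} used the quantum de Finetti theorem to show that limit points which solve the Gross--Pitaevskii hierarchy in the energy class are mixtures of solutions of the cubic NLS. Such mixtures satisfy \eqref{KM}. Together with the convergence theorems of Erd\H os, Schlein and Yau \cite{ESY2,ESY3}, this gives \eqref{KM} at $\beta=1$ for the bounded, decaying potentials treated there. It also gives Conjecture~\ref{conj} in its literal, conditional form, for potentials of either sign. We record that deduction as Proposition~\ref{conditional} and claim no novelty for it.

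The indirect route starts by identifying the limit, and it gives no bound at frequencies that grow like a power of $N$. Convergence rates in $H^1$ were obtained by the Klainerman--Machedon method in \cite{CH3} for $\beta<2/5$, where an extension to $\beta<2/3$ is also indicated. Space-time estimates uniform in $N$ are known for the approximating Hartree--Fock--Bogoliubov system \cite{GM,CDGMZ}, including $\beta=1$ \cite{H}. We know of no earlier bound of the form \eqref{main-KM} for the exact dynamics at $\beta=1$.

\subsection{Organization of the paper}
In \S\ref{S2} we deduce Theorem~\ref{main} from two propositions.

The first is proved in \S\ref{S3} and concerns a fixed time. It says that the values of $\psi_N$ at a collision are determined, up to a small error, by frequencies below about $N^{1/2}$. We write $\psi_N=e^{-\tau H_N}\chi$ with $\tau\sim1/N$ and bound the collisions of Brownian paths by a sum over forests. Expansions of this kind go back to Ginibre's work on equilibrium states \cite{G}. Here they replace the Jastrow factors, wave operators and spatial cutoffs of \cite{CH2,ESY2,ESY3}.

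The second proposition is proved in \S\ref{S4} and contains the dispersive estimates. From \cite{CH1} we take the use of frequency localization and of the endpoint Strichartz estimate \cite{KT} in a relative coordinate. We apply Duhamel's formula to at most two particles and keep the exact evolution of the others, so the estimates close without iterating the hierarchy.

Theorem~\ref{sharp} is proved in \S\ref{S5}. Limit points are treated in Appendix~\ref{app}.

\section{Proof of the main theorem}\label{S2}

We may assume that $\varepsilon<1/12$ and $M=N^{2/3-\varepsilon}$. Put
\[
v=V_N/N,\qquad \rho=M^{1/2}/N,\qquad \eta=\varepsilon/100,\qquad \ell=N^{-1/2},
\]
and fix dyadic numbers $\Lambda\sim N^{1/2+\eta}$ and $K_0\sim N^{3/10}$. Then
\begin{equation}\label{param}
N^{-3/4}\le\rho,\qquad N^\eta\rho\le N^{-2/3},\qquad M\rho=N^{-3\varepsilon/2}.
\end{equation}
The letter $C$ and the symbol $\lesssim$ denote constants depending only on $A,E,\varepsilon$. Further dependence is shown by a subscript. Statements involving $k$ are made for $N\ge N_0(k)$.

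For $n\le N$, let $H_n$ be the $n$-particle Hamiltonian with the same pair potential $v$. Condition \eqref{data} says that $\psi_{N,0}$ lies in the range of $\mathbf 1_{[0,EN]}(H_N)$. Let $\cL$ be the set of symmetric solutions $\psi(t)$ with values in this range and norm at most $1$. It is invariant under time translation, so we take all time norms over $[0,1]$.

We use the Fourier multipliers
\[
D=\min(\la\nabla\ra,M),\qquad d=\min(\la\nabla\ra,N^{1/2}),
\]
and smooth Littlewood--Paley projections $P_K$ for dyadic $K\ge1$, with $P_1=P_{\le1}$. The symbol of $P_{\le K}$ equals $1$ for $|\xi|\le K$ and vanishes for $|\xi|\ge2K$. For a symmetric function $\Phi$ of at least $k$ variables set
\[
\|\Phi\|_{\h_k}=\|D_1\cdots D_k\Phi\|_{L^2}.
\]
These norms increase with $k$, and unmarked norms are $L^2$ norms. By freezing one or two variables we regard $\psi$ as an $\h_k$-valued function $\psi(x)$ or $\psi(x,y)$. We write
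\[
\T_zu(x)=u(x,x+z),\qquad \mathbf P=P_{\le\Lambda}\otimes P_{\le\Lambda}.
\]
Suprema over $z$ are essential suprema.

\begin{proposition}[Fixed time estimates]\label{P1}
Let $\psi\in\cL$ and $k\ge0$. The following hold at every time.
\begin{enumerate}
\item[(a)] $\|\psi\|_{\h_k}\lesssim C^k$.
\item[(b)] $\|(1-P_{\le\Lambda})\psi(x)\|_{L^2_x\h_k}\lesssim_kN^\eta\rho$.
\item[(c)] There are kernels $W_z$, independent of $\psi$, with $\|W_z\|_{L^1(\R^6)}\lesssim1$ and
\[
\T_z\psi(x)=\int W_z(y)\,\mathbf P\psi(x+y_1,x+y_2)\,dy+e_z(x),\qquad
\sup_z\|e_z\|_{L^2_x\h_k}\lesssim_kN^\eta\rho .
\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Space-time estimates]\label{P2}
Let $\psi\in\cL$ and $k\ge0$. The following hold uniformly in $z$.
\begin{enumerate}
\item[(a)] $\|\psi\|_{L^2_tL^\infty_x\h_k}\lesssim C^k$, and $\|P_K\psi\|_{L^2_tL^\infty_x\h_k}\lesssim C^kK^{-1/2+5\eta}$ for $K\le\Lambda$.
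\item[(b)] If $K\le K_0$ and $m$ is a Fourier multiplier with $|m|\lesssim D$, then
\[
\|\T_z(m\otimes P_K)\psi\|_{L^2_tL^2_x\h_k}\lesssim C^kK^{\eta/2}.
\]
\item[(c)] If $Q=P_{\le\Lambda}-P_{\le K_0}$, then
\[
\|\T_z(Q\otimes Q)\psi\|_{L^2_tH^1_x\h_k}\lesssim_kN^{-1/25},\qquad
\|\T_z(Q\otimes Q)\psi\|_{L^2_tL^2_x\h_k}\lesssim_kN^{-2/5}.
\]
\end{enumerate}
\end{proposition}

We also need the canonical commutation relation. For real $g\in L^2(\R^3)$ and symmetric $\Phi$, let $a(g)\Phi=\int g(x)\Phi(x,\cdot)\,dx$. On symmetric functions of $n$ variables,
\[
(n+1)\,a(f)a(g)^*=n\,a(g)^*a(f)+\textstyle\int fg .
\]
Let $a=a(f)$ and $b=a(g)$, and suppose that $\|f\|,\|g\|\le\mu\sqrt n$. The relation gives
\begin{align}
\|a^*\Phi\|&\le\|a\Phi\|+\mu\|\Phi\|,\label{ccr1}\\
|\la b\Phi,a\Xi\ra|&\le3\big(\|a\Phi\|+\mu\|\Phi\|\big)\big(\|b\Xi\|+\mu\|\Xi\|\big),\label{ccr2}\\
\|a\Phi\|^2&\le2\|\Phi\|\,\|a^2\Phi\|+\mu^2\|\Phi\|^2 .\label{ccr3}
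\end{align}
For \eqref{ccr2}, compare $\la b\Phi,a\Xi\ra$ with $\la a^*\Phi,b^*\Xi\ra$. For \eqref{ccr3}, write $\|a\Phi\|^2=\la\Phi,a^*a\Phi\ra$ and use \eqref{ccr1}. We apply these to $a_K(x)\Phi=(P_K\Phi)(x)$ and to $a_{<K}(x)=\sum_{K'<K}a_{K'}(x)$, with
\[
\mu=\mu_K=CK^{3/2}N^{-1/2},\qquad \mu_K\lesssim N^{-1/20}\ \text{ for }K\le K_0 .
\]
When some variables carry a weight $D$, we freeze them, apply the inequalities in the remaining variables, and integrate afterwards.

\begin{proof}[Proof of Theorem~\ref{main}]
Estimate \eqref{main-energy} is Proposition~\ref{P1}(a). For \eqref{main-KM}, symmetry and taking adjoints reduce us to $B^+_{U,1}$. For symmetric functions $g$ and $f$ of $N-2$ and $N-1$ variables, define
\[
[g,f](X,X')=\int (D_1\cdots D_{k-1}g)(X,Z)\,\overline{(D_1\cdots D_kf)(X',Z)}\,dZ ,
\]
where $X\in\R^{3(k-1)}$ and $X'\in\R^{3k}$. Then $\|[g,f]\|\le\|g\|_{\h_k}\|f\|_{\h_k}$. By Minkowski's inequality it suffices to prove, for almost every $z$, that
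\begin{equation}\label{goal}
\big\|D_x[\T_z\psi(x),\psi(x+z)]\big\|_{L^1_tL^2_{x,X,X'}}\le C^k .
\end{equation}

\emph{Step I. Frequencies above $\Lambda$.} For $K\le K'\le\Lambda$, Bernstein's inequality gives
\[
\|(P_{K'}\otimes P_K)\psi(x,y)\|_{\h_k}\lesssim K^{1/2}\|P_{K'}\psi(x)\|_{\h_{k+1}} .
\]
Hence $\|\mathbf P\psi\|_{L^2_tL^\infty_{x,y}\h_k}\lesssim_kN^{5\eta}$ by Proposition~\ref{P2}(a).

Insert Proposition~\ref{P1}(c) in the first entry of \eqref{goal}. Since $D_x\le M$, the term $e_z$ contributes $O_k(MN^\eta\rho)$, by Proposition~\ref{P2}(a). In the remaining term replace the second entry by $P_{\le\Lambda}\psi(x+z)$. By Proposition~\ref{P1}(b) this costs $O_k(MN^{6\eta}\rho)$. Both errors tend to zero by \eqref{param}. It remains to bound
\[
[\mathbf P\psi(x+y_1,x+y_2),P_{\le\Lambda}\psi(x+z)]
\]
in $L^1_tH^1_xL^2_{X,X'}$, uniformly in $y_1,y_2,z$. We decompose
\[
\mathbf P=Q\otimes Q+\sum_{K\le K_0}\big(P_K\otimes P_{[K,\Lambda]}+P_{(K,\Lambda]}\otimes P_K\big),
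\]
where $P_I=\sum_{K'\in I}P_{K'}$.

\emph{Step II. The term $Q\otimes Q$.} By Proposition~\ref{P2}(a), the norms of $P_{\le\Lambda}\psi$ and $\nabla P_{\le\Lambda}\psi$ in $L^2_tL^\infty_x\h_k$ are $O_k(1)$ and $O_k(\Lambda^{1/2+5\eta})$. By the product rule and Proposition~\ref{P2}(c), this term contributes $O_k(N^{-1/25}+N^{-2/5}\Lambda^{1/2+5\eta})$, which tends to zero.

After exchanging $y_1$ and $y_2$ if necessary, each remaining term has the form
\begin{equation}\label{MK}
[a_K(x+y_1)\,Q_K\psi(x+y_2),\,P_{\le\Lambda}\psi(x+z)],\qquad K\le K_0,
\end{equation}
where $Q_K$ is $P_{[K,\Lambda]}$ or $P_{(K,\Lambda]}$. In both cases
\begin{equation}\label{QK}
\|Q_K\psi\|_{L^2_tL^\infty_x\h_k}\lesssim C^kK^{-1/2+5\eta}.
\end{equation}

\emph{Step III. No derivative on the first entry of \eqref{MK}.} The second entry is then $\Phi(x)=m\psi(x+z)$ with $|m|\lesssim D$. We move $a_K$ to the second entry as $a_K^*$. By \eqref{ccr1}, \eqref{QK} and Proposition~\ref{P2}(b), the norm in $L^1_tL^2$ is at most
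\[
\|Q_K\psi\|_{L^2_tL^\infty_x\h_k}\Big(\|a_K(x+y_1)\Phi(x)\|_{L^2_tL^2_x\h_k}+\mu_K\|\Phi\|_{L^2_tL^2_x\h_k}\Big)\lesssim C^kK^{-1/2+6\eta}.
\]
This is summable in $K$.

\emph{Step IV. A derivative on the first entry of \eqref{MK}.} The operator $K^{-1}\nabla P_K$ is $P_K$ followed by convolution with a kernel of bounded $L^1$ norm. So, after averaging over $y_1$, the differentiated entry has the form $a_K(x+y_1)\Xi(x)$. Here $\Xi(x)=m\psi(x+y_2)$, and $m$ is $\nabla Q_K$ or $KQ_K$, so that $|m|\lesssim D$.

Split the second entry into $P_{[K,\Lambda]}\psi(x+z)$ and $a_{<K}(x+z)\psi$. By \eqref{QK} and Proposition~\ref{P2}(b), the first part contributes $O(C^kK^{-1/2+6\eta})$. By \eqref{ccr2}, the second contributes at most a constant times
\begin{multline*}
\big(\|P_K\psi\|_{L^2_tL^\infty_x\h_k}+\mu_KC^k\big)\big(\|a_{<K}(x+z)\Xi(x)\|_{L^2_tL^2_x\h_k}+\mu_KC^k\big)\\
\lesssim C^k\big(K^{-1/2+5\eta}+\mu_K\big)K^{\eta/2}.
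\end{multline*}
The sum over $K\le K_0$ is $O(C^k)$. Every error whose constant depends on $k$ tends to zero, so \eqref{goal} holds for $N\ge N_0(k)$.
\end{proof}

\section{Estimates at a fixed time}\label{S3}

This section proves Proposition~\ref{P1}. We use the Feynman--Kac formula \cite{S}. Since $v\ge0$, it shows in particular that the kernel of $e^{-sH_n}$ is nonnegative and bounded by the free heat kernel.

\subsection{Trace and moment bounds}
In the next lemma $u$ takes values in a Hilbert space, and $p_i$ is the frequency dual to $x_i$. Part (a) is a form of the standard inequality used in \cite{ESY1}.

\begin{lemma}\label{trace}
The following hold uniformly in the shifts $y,z,z'$.
\begin{enumerate}
\item[(a)] $\|\T_zu\|+|z|^{-1/4}\|\T_zu-\T_0u\|\lesssim\|\la\nabla_1\ra\la\nabla_2\ra u\|$.
\item[(b)] Let $1\le K\le N^{1/2}$. If $\min_i|p_i|\le N^{1/2}$ and $\max_i\la p_i\ra\ge K$ on the support of $\hat u(p_1,p_2)$, then $\|\T_zu\|\lesssim K^{-1/2}\|d_1d_2u\|$.
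\item[(c)] We have
\begin{align}
\|\mathbf 1_{|x_1-y|<\ell}\,u\|^2&\lesssim\ell^2\|d_1u\|^2,\label{loc1}\\
\|\mathbf 1_{|x_2-x_1-z|<\ell}\,u\|^2&\lesssim\ell^3\|d_1d_2u\|^2,\label{loc2}\\
\|\mathbf 1_{|x_2-x_1-z|<\ell}\mathbf 1_{|x_3-x_1-z'|<\ell}\,u\|^2&\lesssim\ell^6(\log N)^2\|d_1d_2d_3u\|^2.\label{loc3}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz to
\begin{equation}\label{FT}
\widehat{\T_zu}(\xi)=(2\pi)^{-3}\int\hat u(\xi-p,p)e^{ip\cdot z}\,dp .
\end{equation}
For (a), use $\sup_\xi\int\la p\ra^{-3/2}\la\xi-p\ra^{-2}dp<\infty$. For (b), integrate in the smaller frequency and use
\[
\int_{|p|\le N^{1/2}}\la p\ra^{-2}\max(\la p\ra,K)^{-2}\,dp\lesssim K^{-1}.
\]

In \eqref{loc1}, frequencies below $N^{1/2}$ are handled by H\"older's inequality and $H^1\subset L^6$. The rest of $u$ has norm at most $\ell\|d_1u\|$. In \eqref{loc2}, the part with both frequencies above $N^{1/2}$ has norm at most $\ell^2\|d_1d_2u\|$, and (b) with $K=1$ applies to the rest.

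In \eqref{loc3}, on a part where some $|p_i|>N^{1/2}$, fix $x_i$ and apply \eqref{loc1} in the other two variables. The high frequency supplies the third factor $\ell^2$. If all three frequencies are below $N^{1/2}$, use the analogue of \eqref{FT} for three variables. Where $p_1$ is the largest, $\prod_i\la p_i\ra^{-2}\le\la p_2\ra^{-3}\la p_3\ra^{-3}$, and the integral of this is $O((\log N)^2)$.
\end{proof}

\begin{lemma}\label{moments}
If $N/2\le n\le N$ and $\Xi$ is a symmetric function of $n$ variables, then $\|d_1\cdots d_me^{-H_n/N}\Xi\|\lesssim_m\|\Xi\|$.
\end{lemma}

\begin{proof}
We use a weighted energy estimate of Agmon type. Put
\[
\cK=\sum_{l\le n}\min(|p_l|^2/N,1),\qquad \cK_{ij}=2+\sum_{l\ne i,j}\min(|p_l|^2/N,1).
\]
Then $\cK\le\cK_{ij}\le\cK+2$, the operator $\cK_{ij}$ commutes with $v_{ij}=v(x_i-x_j)$, and $\sum_ld_l^2\le N(1+\cK)$.

Let $F(s)=(1+s)^{2m-1}$ and $Z_{ij}=F(\cK_{ij})-F(\cK)$. The multiplier $Z_{ij}$ lies between $0$ and $2F'(\cK_{ij})$, and it vanishes unless $\min(|p_i|,|p_j|)\le N^{1/2}$. For $\Phi\in H^2$, complete the square using $v\ge0$, and then use Lemma~\ref{trace}(b):
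\begin{align*}
\operatorname{Re}\la F(\cK)\Phi,v_{ij}\Phi\ra&\ge-\tfrac14\|v_{ij}^{1/2}F(\cK_{ij})^{-1/2}Z_{ij}\Phi\|^2\\
&\ge-C_mN^{-1}\la\Phi,d_i^2d_j^2(1+\cK)^{2m-3}\Phi\ra .
\end{align*}
The kinetic energy commutes with $\cK$ and is at least $N\cK$. Summing over pairs, we obtain
\[
\la\Phi,\cK F(\cK)\Phi\ra\le N^{-1}\operatorname{Re}\la F(\cK)\Phi,H_n\Phi\ra+C_m\la\Phi,F(\cK)\Phi\ra .
\]
By Cauchy--Schwarz,
\[
\|(1+\cK)^m\Phi\|\lesssim_m\|(1+\cK)^{m-1}\Phi\|+N^{-1}\|(1+\cK)^{m-1}H_n\Phi\| .
\]
By induction, $\|(1+\cK)^m\Phi\|\lesssim_m\|(1+H_n/N)^m\Phi\|$ on the domain of $H_n^m$. If $\Phi$ is symmetric, averaging over the labels gives $\|d_1\cdots d_m\Phi\|^2\lesssim_m\la\Phi,(1+\cK)^m\Phi\ra$. Take $\Phi=e^{-H_n/N}\Xi$.
\end{proof}

\subsection{Decoupling one or two particles}

\begin{lemma}\label{decouple}
Let $p\in\{1,2\}$, $k\ge0$, $N/2\le n\le N$ and $1/N\le\tau\le2(k+1)/N$. Let $\Xi$ be a symmetric function of $n$ variables with $\|\Xi\|\le1$, and put
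\[
r=\big(e^{-\tau H_n}-e^{-\tau H_p}\otimes e^{-\tau H_{n-p}}\big)e^{-2H_n/N}\Xi .
\]
\begin{enumerate}
\item[(i)] If $p=1$, then $\|r\|_{L^2_x\h_k}\lesssim_kN^\eta\rho$. If $p=2$, then $\sup_z\|\T_zr\|_{L^2_x\h_k}\lesssim_kN^\eta\rho$.
\item[(ii)] If $p=1$, then $\|r\|_{L^\infty_x\h_k}\lesssim_kN^{1/4+\eta}\rho\,\Theta$. Here, for some $m=m(k)$,
\[
\Theta=1+\sum_{i=0}^k\min\big(N^{1/4},\|\chi_i\|_{L^\infty_x\h_m}\big),\qquad \chi_i=e^{-(1+\frac i{k+1})H_n/N}\Xi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call the first $p$ particles \emph{active}, the next $k$ \emph{spectators}, and the rest the \emph{environment}. The weights $D$ act on the spectators. The active particles together form one vertex $\cA$, and every other particle is a vertex by itself. Constants in this proof may depend on $k$.

\emph{Step I. Switching interactions off.} Assign a time $\sigma_\alpha\ge0$ to each vertex, with $\sigma_\alpha=0$ on the environment. Consider the heat evolution applied to $\Xi$ over $0\le s\le\tau+2/N$, ordered with $s=0$ on the left, in which distinct vertices $\alpha,\alpha'$ interact only for $s>\max(\sigma_\alpha,\sigma_{\alpha'})$. The interaction inside $\cA$ is always present. We say that $\alpha$ has the \emph{window} $I_\alpha=(s_\alpha,s'_\alpha]$ if we take the difference between the choices $\sigma_\alpha=s_\alpha$ and $\sigma_\alpha=s_\alpha'$. In this language, $r$ is the term in which $\cA$ has the window $(0,\tau]$ and $\sigma_j=0$ for all spectators.

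Halve $\tau$ repeatedly until reaching $t_1\in(M^{-2}/2,M^{-2}]$. Telescope each spectator time along $0,t_1,2t_1,4t_1,\dots,\tau$. In each resulting term, a spectator either has a window or has $\sigma_j=\tau$.

Let $\tau_0=1/((k+1)N)$. Telescope the spectators without a window one step further, from $\tau$ to $\tau+\tau_0$. Keep the term in which none of them acquires a window. In all other terms, repeat with the next interval of length $\tau_0$. Every repetition uses up a spectator, so there are at most $k+1$ rounds.

Thus $r$ is a sum of $O((\log N)^k)$ terms of the following kind. There are a time $t_*\in\{\tau+\tau_0,\dots,\tau+1/N\}$ and a set $S$ of spectators. All vertices in $S\cup\{\cA\}$ have windows in $(0,t_*-\tau_0]$, and the other spectators have $\sigma_j=t_*$. For $j\in S$ we have $s_j'\gtrsim M^{-2}$, and either $s_j\ge s_j'/2$, or $s_j=0$ and $s_j'\le M^{-2}$. The evolution after time $t_*$ produces one of the functions $\chi_i$.

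Fix such a term. A spectator $j\notin S$ is free up to time $t_*$, so $D_je^{t_*\Delta_j}$ acts directly on $\chi_i$. This multiplier is $O(d_j)$. Put
\[
f=\Big|\prod_{j\notin S}D_je^{t_*\Delta_j}\chi_i\Big| ,
\]
and treat the variables of these spectators as parameters.

A spectator $j\in S$ is free up to time $s_j$. We pull $e^{s_j\Delta_j/2}$ out to the left and use the operator bound
\begin{equation}\label{cost}
\|D_je^{s_j\Delta_j/2}\|\lesssim(s_j')^{-1/2}\lesssim M .
\end{equation}

\emph{Step II. Forests.} Represent what remains by the Feynman--Kac formula on $[0,t_*]$. The Brownian motions $B_i$ are independent, have generator $\Delta$ and start at $x_i$. For $j\in S$, the path $B_j$ is constant until time $s_j/2$.

Given the paths, attach to the pairs $\{i,j\}$ independent Poisson processes of \emph{collisions}, with intensities $v(B_i(s)-B_j(s))\,ds$. The Feynman--Kac weight for given $\sigma$ is the conditional probability that no pair collides while its interaction is present. Discard all collisions of $j\in S$ before time $s_j$, since they never matter. If some $\alpha\in S\cup\{\cA\}$ has no remaining collision with another vertex during $I_\alpha$, the choice of $\sigma_\alpha$ is irrelevant and the alternating sum vanishes. Hence the total weight is at most $2^{k+1}$ times the conditional probability that every such $\alpha$ has a collision in its window.

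On this event we construct a forest. Each $j\in S$ chooses one such collision and \emph{owns} the corresponding edge. Each component of the resulting graph has at most one cycle, possibly of length two. Delete one edge from each cycle and call its owner \emph{loose}. Each component now contains exactly one vertex that owns no edge. That vertex is $\cA$, an environment particle, or a loose spectator. Finally, if $\cA$ is isolated, add an edge owned by $\cA$, given by a collision in $I_\cA$. The result is a forest with at most $k+1$ edges and no isolated vertex, and it contains $S\cup\{\cA\}$.

Distinct edges involve distinct pairs of particles. The conditional probability is therefore at most
\begin{equation}\label{forest}
\sum_{\text{forests}}\ \prod_{e=\{i,j\}}\int_{I_e}v(B_i(s)-B_j(s))\,ds .
\end{equation}
Here a forest records the owners, and also which active particle is used by each edge at $\cA$. The set $I_e$ is the window of the owner with the discarded times removed. Let $s_e$ be the right endpoint of that window.

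Split $v$ at each edge into its restrictions $v_e$ to the cubes of a grid of side $\ell$. Our bounds will be linear in each $\|v_e\|_{L^1}$ and uniform in the cubes, so the sum over cubes gives a factor $A/N$ per edge.

Let $\ell_1=N^\delta\ell$, with $\delta>0$ small. Call the paths \emph{good} if each stays within $\ell_1$ of its starting point. The complement has probability $O(Ne^{-cN^{2\delta}})$. There we bound the weight by $2^{k+1}$, without using \eqref{forest}, and apply Cauchy--Schwarz. The heat kernel in the active variables and the factors \eqref{cost} cost only a power of $N$, so the contribution to all the norms in (i) and (ii) is $O(N^{-1})$. From now on the paths are good.

\emph{Step III. The sum over the environment.} Fix the cubes and the forest, except for the labels $\mathbf m=(m_1,\dots,m_b)$ of its $b\le k+1$ environment vertices. Define
\[
G_{\mathbf m}[f](x)=\mathbb E_x\Big[\mathbf 1_{\rm good}\prod_e\int_{I_e}v_e(B_i-B_j)\,ds\ f(B(t_*))\Big].
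\]
The $l$-th environment vertex is adjacent to a spectator or active particle $\alpha_l$. So $G_{\mathbf m}[f](x)$ vanishes unless $|x_{m_l}-x_{\alpha_l}-c_l|\le3\ell_1$ for all $l$, where the shift $c_l$ is determined by a cube. Let
\[
\nu_R(x)=1+\#\{(l,m):\ m\text{ in the environment},\ |x_m-x_{\alpha_l}-c_l|\le R\}.
\]
At most $\nu_{3\ell_1}(x)^b$ labelings contribute at $x$, and $\nu_{3\ell_1}(x)\le\nu_{5\ell_1}(B(t_*))$ for good paths. Thus, with $\tilde f=\nu_{5\ell_1}^{b/2}f$,
\[
\Big(\sum_{\mathbf m}G_{\mathbf m}[f]\Big)^2\le\sum_{\mathbf m}G_{\mathbf m}[\tilde f]^2 .
\]
By symmetry in the environment, it suffices to estimate one $G_{\mathbf m}[\tilde f]$ and to multiply its norm by $N^{1/2}$ for each environment vertex.

\emph{Step IV. Integration over one forest.} Root the tree containing $\cA$ at $\cA$, and root the other trees arbitrarily. Let $F(x)=\mathbb E_x\prod_e\int_{I_e}v_e(B_i-B_j)\,ds$.

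Suppose that $j$ is the child on the edge $e$. At a time $s\in I_e$, the path $B_j$ has been moving for a time at least $s/2$. So for every fixed path $\omega$ of the parent,
\[
\Big\|\mathbb E_{x_j}\int_{I_e}v_e(B_j(s)-\omega(s))\,ds\Big\|_{L^2_{x_j}}\lesssim\|v_e\|_{L^1}\int_0^{s_e}s^{-3/4}\,ds\lesssim\|v_e\|_{L^1}s_e^{1/4}.
\]
Apply this from the leaves to the roots, using Minkowski's inequality and taking at each stage the supremum over the path of the parent. Uniformly in the positions of the roots, the $L^2$ norm of $F$ in the other starting points of the forest is $O(w)$, where
\[
w=\prod_e\|v_e\|_{L^1}s_e^{1/4}.
\]

Let the forest contain $c$ particles, and let $c_0$ of its trees not contain $\cA$. Let $\Omega$ be the set of final positions of these $c$ particles in which each lies within $C\ell_1$ of the starting point of its root plus a fixed shift. The shifts are determined by the cubes and by $z$. Good paths with nonzero weight end in $\Omega$.

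The product over edges does not depend on the last time interval, of length $\tau_0$. Over that interval the transition density of each particle is $O(\ell^{-3})$. Therefore
\[
G_{\mathbf m}[\tilde f](x)\lesssim F(x)\,\ell^{-3c}\int_\Omega\mathbb E\,\tilde f(y,B_{\rm rest}(t_*))\,dy ,
\]
where ``rest'' refers to the environment particles outside the forest. Square, apply Cauchy--Schwarz, and integrate over all nonactive variables:
\begin{equation}\label{Gbound}
\|G_{\mathbf m}[\tilde f]\|^2_{L^2({\rm nonactive})}\lesssim N^{C\delta}w^2\ell^{-3c+3c_0}\int_{\mathcal C}\tilde f^{\,2}.
\end{equation}
On the set $\mathcal C$, the particles of the tree of $\cA$ lie in balls of radius $C\ell_1$ centered at fixed translates of the active position $x$. In each other tree, the relative positions lie in fixed balls of radius $C\ell_1$.

Expand $\nu_{5\ell_1}^b$ as a sum over environment labels. A label outside the forest has at most $N$ choices, and \eqref{loc1} in that variable gains $\ell^2N^{C\delta}$. So this factor costs $N^{C\delta}$ and at most $b$ extra weights $d$.

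Next consider a tree with $q$ edges that does not contain $\cA$. Apply \eqref{loc1} to all but two of its particles, and \eqref{loc2} to the last two. Its share of \eqref{Gbound} is
\[
\ell^{-3q}\,\ell^{2(q-1)}\,\ell^3=N^{(q-1)/2},
\]
up to $N^{C\delta}$. For (i) we also integrate over $x$. The tree of $\cA$ then gives the same expression; when $p=2$ we use \eqref{loc3} on the last three particles. The weights $d$ all fall on distinct variables of $\chi_i$, and Lemma~\ref{moments} bounds the resulting norm.

For (ii) we do not integrate over $x$, and we apply \eqref{loc1} to all $q$ nonactive particles in the tree of $\cA$. By \eqref{loc1} and Lemma~\ref{moments},
\[
\sup_y\int_{|x_1-y|<\ell}\|d_2\cdots d_{m+1}\chi_i(x_1)\|^2\,dx_1\lesssim\ell^3\Theta^2 .
\]
The share of this tree is then $\ell^{-3(q+1)}\ell^{2q}\ell^3\Theta^2=N^{(q-1)/2}(N^{1/4}\Theta)^2$. So (ii) follows from the same count as (i).

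\emph{Step V. Counting powers.} Up to $N^{C\delta}$, the norm in (i) is bounded by the product of the following factors:
\begin{itemize}
\item $N^{(q-1)/4}$ for each tree with $q$ edges;
\item $N^{-1}(s_j')^{1/4}(s_j')^{-1/2}\lesssim\rho$ for each edge owned by a spectator $j$, by \eqref{cost};
\item $N^{-1}\tau^{1/4}\lesssim N^{-5/4}$ for an edge owned by $\cA$;
\item $M$ for each loose spectator, and $N^{1/2}\le M$ for each environment vertex.
\end{itemize}
We use \eqref{param}. A tree without $\cA$ gives at most $M\rho(N^{1/4}\rho)^{q-1}\le1$. If $\cA$ owns no edge, its tree gives $\rho(N^{1/4}\rho)^{q-1}\le\rho$. If $\cA$ owns an edge and $q=1$, the other vertex is in the environment, and the tree gives $N^{-3/4}\le\rho$. If $\cA$ owns an edge and $q\ge2$, the tree gives at most $N^{-5/4}M(N^{1/4}\rho)^{q-1}\le\rho$.

The total is $O(N^{C\delta}(\log N)^{k+1}\rho)$. Choose $\delta$ small in terms of $k$ and $\eta$.
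\end{proof}

\begin{corollary}\label{smoothing}
If $N/2+k\le n\le N$ and $\Xi$ is a symmetric function of $n$ variables, then $\|e^{-2kH_n/N}\Xi\|_{\h_k}\le2\|\Xi\|$.
\end{corollary}

\begin{proof}
Let $E_k$ be the best constant for this range of $n$, and let $\Phi=e^{-2H_n/N}\Xi$. By symmetry,
\[
\|D_1\Phi\|^2\le\la\Phi,(1+H_n/n)\Phi\ra\le\|\Xi\|^2,
\]
so $E_1\le1$. For $k\ge2$, apply Lemma~\ref{decouple}(i) with $p=1$, with $k-1$ spectators and with $\tau=2(k-1)/N$. The decoupled term has $\h_k$ norm at most $E_{k-1}\|D_1\Phi\|$. On the remainder we use $D_1\le M$. Thus $E_k\le E_{k-1}+O_k(MN^\eta\rho)$, and the error tends to zero.
\end{proof}

\subsection{Proof of Proposition~\ref{P1}}
Let $\psi\in\cL$, $\tau=2(k+1)/N$ and $\chi=e^{\tau H_N}\psi$. Then $e^{-2(k+1)E}\chi\in\cL$, and Corollary~\ref{smoothing} gives (a). For $p=1,2$ write
\begin{equation}\label{split}
\psi=u_p+r_p,\qquad u_p=\big(e^{-\tau H_p}\otimes e^{-\tau H_{N-p}}\big)\chi .
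\end{equation}
Lemma~\ref{decouple} applies to $r_p$, and
\begin{equation}\label{env}
\|e^{-\tau H_{N-p}}\|_{\h_0\to\h_k}\le2 .
\end{equation}
The operator $(1-P_{\le\Lambda})e^{\tau\Delta}$ is smaller than any power of $N$, from $L^2$ to $L^2\cap L^\infty$. This gives (b).

For (c) we work on $L^2(\R^6)$. Let $s_0=N^{-1-\eta}$, let $m$ be a large integer depending on $\eta$, and put
\[
J=1-(1-e^{-s_0H_2})^m,\qquad G=J(1-\mathbf P),\qquad W=\sum_{i=0}^{m-1}G^iJ .
\]
The operator $J$ is a linear combination of $e^{-ls_0H_2}$ with $1\le l\le m$. Hence $W$ commutes with joint translations, and its kernel is dominated by a convolution kernel of bounded $L^1$ norm. It follows that
\[
\T_zWu(x)=\int W_z(y)u(x+y_1,x+y_2)\,dy,\qquad\|W_z\|_{L^1}\lesssim1 .
\]
In particular $1-W\mathbf P$ is bounded for the norm $\sup_z\|\T_z\cdot\|_{L^2_x\h_k}$. Take $e_z=\T_z(1-W\mathbf P)\psi$. The contribution of $r_2$ is $O_k(N^\eta\rho)$.

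To treat $u_2$, use $J\mathbf P=(1-G)-(1-J)$ to get
\[
1-W\mathbf P=\sum_{i=0}^{m-1}G^i(1-J)+G^m .
\]
By the spectral theorem and $H_2\ge-\Delta$,
\[
\|(1-J)e^{-\tau H_2/2}\|\lesssim N^{-m\eta},\qquad\|(1-\mathbf P)J\|\lesssim\Lambda^{-1}s_0^{-1/2}\lesssim N^{-\eta/2}.
\]
Each term of $(1-W\mathbf P)e^{-\tau H_2}$ is therefore a combination of operators $e^{-sH_2}L$, with $s\ge s_0$ and $\|L\|\lesssim N^{-(m-1)\eta/2}$. Domination by the heat kernel gives
\begin{equation}\label{heattrace}
\sup_z\|\T_ze^{-sH_2}u\|\lesssim s^{-3/4}\|u\| .
\end{equation}
By \eqref{env}, the contribution of $u_2$ is $O_k(N^{-1})$ if $m$ is large. This proves (c). \qed

\section{Strichartz and collapsing estimates}\label{S4}

This section proves Proposition~\ref{P2}. We estimate everything in terms of
\[
Y=1+\sup_{\psi\in\cL}\ \sup_z\|d^{1-\eta}\T_z\psi\|_{L^2_tL^2_x\h_2},
\]
and then show that $Y\lesssim1$. The quantity $Y$ is finite by Proposition~\ref{P1} and Lemma~\ref{trace}(a). Put
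\[
d(K)=\min(K,N^{1/2}),\qquad \lambda(K)=K^2/d(K)^{2-\eta}.
\]
The function $\lambda$ is increasing. It equals $K^\eta$ for $K\le N^{1/2}$, and $\lambda(K)\lesssim K^{5\eta}$ for $K\le\Lambda$.

We use the endpoint Strichartz estimate $\|e^{it\Delta}f\|_{L^2_tL^6_x}\lesssim\|f\|_{L^2(\R^3)}$ of Keel and Tao \cite{KT}. By Minkowski's inequality it also holds for functions with values in a Hilbert space.

\subsection{The force on one particle}

\begin{lemma}\label{force}
Let $\Xi\in H^2$ be a symmetric function of $n$ variables, $N/2\le n\le N$, and let $\mathcal F\Xi(x)=\sum_{l\ge2}v(x-x_l)\Xi(x,x_2,\dots,x_n)$. For $K\le\Lambda$ and $\sigma>0$,
\[
\|e^{i\sigma\Delta}P_K\mathcal F\Xi\|_{L^\infty_x\h_0}\le\kappa_K(\sigma)\int V_N(z)\|d^{1-\eta}\T_z\Xi\|_{L^2_x\h_1}\,dz ,
\]
where $\int_0^\infty\kappa_K(\sigma)\,d\sigma\lesssim K^{-1/2}\lambda(K)$.
\end{lemma}

\begin{proof}
Let $h$ be a translate of the kernel of $e^{i\sigma\Delta}P_K$. By the dispersive estimate, $\|h\|_{L^3}\lesssim K\sigma^{-1/2}$ and $\|h\|_{L^\infty}\lesssim\sigma^{-3/2}$. For a symmetric unit vector $\Phi$ of $n-1$ variables,
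\begin{equation}\label{pairing}
\Big\la\Phi,\int h\,\mathcal F\Xi\,dx\Big\ra=(n-1)\iint v(z)h(x)\la\Phi(x+z),\T_z\Xi(x)\ra\,dx\,dz .
\end{equation}
Let $\omega^2=1+N^{-1}\sum_ld_l^2$, where the sum is over the $n-2$ variables in the last inner product. Write that inner product as $\la f(x),g(x)\ra$, with $f(x)=\omega^{-1}\Phi(x+z)$ and $g=\omega\T_z\Xi$. Since $d^2\le N$, symmetry gives
\[
\|df\|^2\le2\Big\la\Phi,\frac{d_1^2}{1+N^{-1}\sum_{l\le n-1}d_l^2}\,\Phi\Big\ra\le\frac{2N}{n-1}.
\]
Symmetry also gives $y:=\|d^{1-\eta}g\|\le\sqrt2\,\|d^{1-\eta}\T_z\Xi\|_{L^2_x\h_1}$.

Let $f_<=P_{\le K/16}f$, taken to be $0$ if $K<16$, and let $f_>=f-f_<$. Split $g$ in the same way. Then
\begin{gather*}
\|f_>\|_{L^2}\lesssim d(K)^{-1},\qquad \|f_<\|_{L^2\cap L^6}\lesssim Kd(K)^{-1},\\
\|g_>\|_{L^2}\lesssim d(K)^{\eta-1}y,\qquad \|g_<\|_{L^2\cap L^6}\lesssim Kd(K)^{\eta-1}y .
\end{gather*}
The term $\la f_<,g_<\ra$ integrates to zero against $h$. The two mixed terms have norm $O(K^{-1}\lambda(K)y)$ in $L^1\cap L^{3/2}$, by H\"older's inequality. So does $P_{\le2K}\la f_>,g_>\ra$, by Bernstein's inequality. We may therefore take
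\[
\kappa_K(\sigma)=CK^{-1}\lambda(K)\min(K\sigma^{-1/2},\sigma^{-3/2}).\qedhere
\]
\end{proof}

\subsection{Estimates for one and two particles}

\begin{lemma}\label{onetwo}
Let $\psi\in\cL$ and $K\le K'\le\Lambda$, and put $\Pi=P_{K'}\otimes P_K$. Uniformly in $z$,
\begin{align}
\|P_K\psi\|_{L^2_tL^\infty_x\h_0}&\lesssim K^{-1/2}\lambda(K)\,Y,\label{one}\\
\|\T_z\Pi\psi\|_{L^2_tL^2_x\h_k}&\lesssim C^k\Big(\frac{\lambda(K')}{K'^{1/2}K}+\frac KN\Big)Y+C_kN^{-2/3},\label{two0}\\
\|\T_z\Pi\psi\|_{L^2_tH^1_x\h_k}&\lesssim C^k\,\frac{\lambda(K')K'^{1/2}}{K}\,Y+C_k\Lambda N^{-2/3}.\label{two1}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step I. One particle.} Apply Duhamel's formula to
\[
i\partial_t\psi=(-\Delta_1+H_{N-1})\psi+\mathcal F\psi .
\]
The group $e^{-itH_{N-1}}$ is unitary on $\h_0$. By the Strichartz and Bernstein inequalities, the free term is at most $CK^{1/2}\|P_K\psi(0)\|\lesssim K^{-1/2}$. Lemma~\ref{force} and Young's inequality in time bound the Duhamel term. This proves \eqref{one}.

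\emph{Step II. Two particles, $k=0$.} Now use
\[
i\partial_t\psi=(-\Delta_1-\Delta_2+H_{N-2})\psi+\big(\mathcal F_1+\mathcal F_2+v(x_1-x_2)\big)\psi ,
\]
where $\mathcal F_i=\sum_{l\ge3}v(x_i-x_l)$.

For the free term, apply the Strichartz and Bernstein inequalities in $x_2-x_1$, taking $L^2$ norms in the center of mass and in the other variables. The relative frequency is $O(K')$, so this term is at most $CK'^{1/2}\|\Pi\psi(0)\|\lesssim K'^{-1/2}K^{-1}$.

For $\mathcal F_1$ at time lag $\sigma$, fix $x$ and apply Lemma~\ref{force} at frequency $K'$ to $\Xi=(e^{i\sigma\Delta}P_K\psi)(x+z)$. Then take the $L^2_x$ norm. As $D\gtrsim K$ on the support of $P_K$, the result is at most
\[
C\kappa_{K'}(\sigma)K^{-1}\int V_N(z')\|d^{1-\eta}\T_{z'}\psi\|_{L^2_x\h_2}\,dz' .
\]
So $\mathcal F_1$ contributes $O(\lambda(K')K'^{-1/2}K^{-1}Y)$. In the same way $\mathcal F_2$ contributes $O(\lambda(K)K^{-1/2}K'^{-1}Y)$, which is no larger. In $H^1_x$, these three bounds are multiplied by $K'$.

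For the pair potential, let $m(p_1,p_2)$ be a compactly supported multiplier. By \eqref{FT},
\begin{equation}\label{pairFT}
\big(\T_z\,m(vu)\big)^{\wedge}(\xi)=\int v(w)\Big[(2\pi)^{-3}\!\int m(\xi-p,p)e^{ip\cdot(z-w)}dp\Big]\widehat{\T_wu}(\xi)\,dw .
\end{equation}
For $m=\Pi e^{i\sigma(\Delta_1+\Delta_2)}$, the bracket is $O(\min(K^3,\sigma^{-3/2}))$. The first bound is the volume of the support. The second is the dispersive estimate, since the cutoff in $p$ has an inverse Fourier transform of bounded $L^1$ norm. The integral of this bound in $\sigma$ is $O(K)$, so the pair potential contributes $O(KY/N)$ in $L^2_tL^2_x$.

For $|\xi|\lesssim K'$ we have $\la\xi\ra\lesssim\lambda(K')\min(\la\xi\ra,N^{1/2})^{1-\eta}$. Hence the pair potential contributes $O(\lambda(K')KY/N)$ in $L^2_tH^1_x$. This is acceptable in \eqref{two1}, because $K^{3/2}\le N$.

\emph{Step III. General $k$.} Use \eqref{split} with $p=2$. The remainder $r_2$ gives the last terms in \eqref{two0} and \eqref{two1}. By \eqref{env}, it remains to estimate $\T_z\Pi e^{-\tau H_2}\chi$ with values in $\h_0$. Write
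\[
e^{-\tau H_2}\chi=e^{\tau(\Delta_1+\Delta_2)}\chi-\int_0^\tau e^{\sigma(\Delta_1+\Delta_2)}\,v\,e^{-(\tau-\sigma)H_2}\chi\,d\sigma .
\]
The first term is an average of translates of $\chi$, so Step II applies to it. In the second, the bracket in \eqref{pairFT} is again $O(\min(K^3,\sigma^{-3/2}))$. Moreover, $\T_we^{-(\tau-\sigma)H_2}\chi$ is an average, of total mass at most $1$, of translates of the functions $\T_{w'}\chi$. So this term is bounded like the pair potential in Step II. Finally, $\chi$ is $C^{k+1}$ times an element of $\cL$.
\end{proof}

\subsection{Proof of Proposition~\ref{P2}}
Let $K\le K_0$. Then $K/N\le K^{-3/2}$ and $K^{3/2}N^{-2/3}\to0$, so \eqref{two0} gives
\[
\|\T_0(P_K\otimes P_K)\psi\|_{L^2_tL^2_x\h_{k+1}}\lesssim C^kK^{\eta-3/2}Y .
\]
Let $|m|\lesssim D$ and $\Xi(x)=m\psi(x)$. By \eqref{ccr3} and Bernstein's inequality in $y$,
\[
\|a_K(x+z)\Xi(x)\|_{\h_k}^2\lesssim K^{3/2}\|\Xi(x)\|_{\h_k}\|a_K(y)^2\Xi(x)\|_{L^2_y\h_k}+\mu_K^2\|\Xi(x)\|_{\h_k}^2 .
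\]
Integrate in $x$ and $t$, counting $x$ as one more weighted variable. This gives
\begin{equation}\label{lowK}
\|\T_z(m\otimes P_K)\psi\|_{L^2_tL^2_x\h_k}\lesssim C^kK^{\eta/2}Y^{1/2}.
\end{equation}
Summing \eqref{two1} and \eqref{two0} over $K_0<K\le K'\le\Lambda$, and using the symmetry of $\psi$, we get
\begin{equation}\label{highK}
\begin{aligned}
\|\T_z(Q\otimes Q)\psi\|_{L^2_tH^1_x\h_k}&\lesssim_kN^{-1/25}Y,\\
\|\T_z(Q\otimes Q)\psi\|_{L^2_tL^2_x\h_k}&\lesssim_kN^{-2/5}Y .
\end{aligned}
\end{equation}

We can now bound $Y$. By Proposition~\ref{P1}(c),
\[
Y\lesssim1+\sup_{\psi,z}\|\T_z\mathbf P\psi\|_{L^2_tH^{1-\eta}_x\h_2}.
\]
Use \eqref{highK}, and use \eqref{lowK} with $m=K'P_{K'}$. Then
\[
Y\lesssim1+N^{-1/25}Y+Y^{1/2}\sum_{K\le K'}K'^{-\eta}K^{\eta/2}.
\]
The series converges and $Y$ is finite, so $Y\lesssim1$. Parts (b) and (c) now follow from \eqref{lowK} and \eqref{highK}.

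For (a), use \eqref{split} with $p=1$. By \eqref{env} and \eqref{one}, the function $u_1$ satisfies both claimed bounds; its frequencies above $\Lambda$ are negligible. Lemma~\ref{decouple}(ii) with $\Theta\lesssim_kN^{1/4}$ gives $\|r_1\|_{L^\infty_x\h_k}\lesssim_kN^{-1/6}$. This proves the first bound in (a) for every $k$.

Apply that bound, with $m(k)$ in place of $k$, to the solutions $\chi_i$ of Lemma~\ref{decouple}. It gives $\|\Theta\|_{L^2_t}\lesssim_k1$. Hence
\[
\|r_1\|_{L^2_tL^\infty_x\h_k}\lesssim_kN^{-5/12}=o(\Lambda^{-1/2}),
\]
which proves the second bound. \qed

\section{Sharpness of the frequency exponent}\label{S5}

We prove Theorem~\ref{sharp}. Let $L=N^{2/3+\varepsilon}/4$, and keep the notation of \S\ref{S2}. Write $\tn u=\sup_z\|\T_zu\|_{L^2_x\h_0}$. By Proposition~\ref{P1} and Lemma~\ref{trace}(a), we have $\tn\psi\lesssim1$ for all $\psi\in\cL$ at all times.

\emph{Step I. The data and the test function.} Let $h$ be a real, normalized Schwartz function with $\hat h$ supported in $1/2\le|\xi|\le1$. The energy of $h^{\otimes N}$ is $O(N)$. So for large $E$, the vector $\mathbf 1_{[0,EN]}(H_N)h^{\otimes N}$ has norm at least $1/2$. Let $\psi(0)$ be its normalization. Then $\|a(h)\psi(0)\|\ge1/2$.

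By \eqref{pairing}, the time derivative of $e^{itH_{N-1}}a(h)\psi(t)$ has norm at most $\|\Delta h\|+A\|h\|_{L^\infty}\tn\psi\lesssim1$. Hence
\begin{equation}\label{cond}
\Xi:=a(h)\psi(t)\quad\text{satisfies}\quad\|\Xi\|\ge1/4\quad\text{for }0\le t\le T_0 .
\end{equation}
All estimates below are uniform in these times.

Choose $g\in L^1\cap L^\infty$ with $g\gtrsim\la x\ra^{-4}$ and $\hat g$ supported in the unit ball. For example, convolve $\la x\ra^{-4}$ with a nonnegative band-limited Schwartz function. Let $\hat\zeta\ge0$ be smooth, radial, nonzero and supported in $1\le|\xi|\le2$, and put $\zeta_L=L^3\zeta(L\,\cdot)$. For a kernel $G$ define
\[
\mathcal I(G)=\int g(x_1)\zeta_L(x_1-x_2')h(x_2)h(x_1')\,G(x_1,x_2;x_1',x_2') .
\]
The test function has norm $O(L^{3/2})$. Its frequencies are of size $L$ in $x_1,x_2'$ and of size $1$ in $x_2,x_1'$. Thus
\[
|\mathcal I(G)|\lesssim L^{-1/2}\|P^{(2)}_{\le4L}R^{(2)}G\| ,
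\]
and it suffices to show that $|\mathcal I(B_{N,1,3}\gamma_N^{(3)})|\gtrsim L/N$.

Let $Z$ denote convolution with $\zeta_L$ in the first variable. Then
\begin{equation}\label{Iplus}
\mathcal I(B^+_{V_N,1}\gamma_N^{(3)})=\iint V_N(z)g(x)\la\T_zZ\Xi(x),\T_z\Xi(x)\ra\,dx\,dz .
\end{equation}
The term $B^-$ pairs $\psi(x_1',x_1'+z,x_2')$ with $\Xi(x_1,x_1'+z)$, through the kernel $g(x_1)\zeta_L(x_1-x_2')$. This kernel is bounded on $L^2$ uniformly in $L$, and it sees only frequencies above $2\Lambda$ in $x_1$. By Proposition~\ref{P1}(b),
\begin{equation}\label{Iminus}
|\mathcal I(B^-_{V_N,1}\gamma_N^{(3)})|\lesssim\tn\psi\,\|(1-P_{\le\Lambda})\psi\|\lesssim N^{-2/3}=o(L/N).
\end{equation}

\emph{Step II. The pair correlation.} Apply $a(h)$ in the third variable to \eqref{split}, with $p=2$ and $k=0$. We obtain $\Xi=u+r$, where $u=e^{-\tau H_2}\tilde\chi$, $\tau=2/N$, and
\[
\tn r\lesssim N^{-2/3},\qquad\tn{\tilde\chi}+\|d_1d_2\tilde\chi\|\lesssim1 .
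\]
On $[\tau/2,\tau]$, the function $s\mapsto e^{-sH_2}\tilde\chi$ is $O(1)$ in the norm $\tn\cdot$. By \eqref{heattrace}, its $m$-th derivative is $O_m(N^{m+3/4})$. The Landau--Kolmogorov interpolation inequality, with $m$ large, gives $\tn{H_2u}\lesssim N^{1+\varepsilon}$.

Let $\vartheta$ be the symbol of $P_{\le\Lambda}$, and let $Z'$ be the multiplier
\[
\hat\zeta(p_1/L)\,\vartheta(p_1+p_2)\,\big(|p_1|^2+|p_2|^2\big)^{-1}.
\]
Its kernel has $L^1$ norm $O(L^{-2})$. The center of mass factor in $e^{-\tau H_2}$ makes $(1-\vartheta(p_1+p_2))u$ negligible. Hence, in the norm $\tn\cdot$,
\[
Zu=Z'H_2u-Z'(vu)+O(N^{-1})=-Z'(vu)+o(L/N).
\]
For $m=Z'$ and $z,w\in\operatorname{supp}v$, the bracket in \eqref{pairFT} equals
\[
c_0L\,\vartheta(\xi)\big(1+O(\Lambda/L+LN^{-\beta})\big),\qquad c_0=(2\pi)^{-3}\int\frac{\hat\zeta(p)}{2|p|^2}\,dp>0 .
\]
Put $\mathcal T=\int V_N(w)\T_w\Xi\,dw$. Since $LN^{-\beta}\to0$, we find that $\T_zZ\Xi=-c_0(L/N)(\mathcal T+o(1))$ in $L^2$, uniformly for $z\in\operatorname{supp}v$. By \eqref{Iplus} and \eqref{Iminus},
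\begin{equation}\label{Imain}
\mathcal I(B_{N,1,3}\gamma_N^{(3)})=-\frac{c_0L}N\Big(\int g(x)\|\mathcal T(x)\|^2dx+o(1)\Big).
\end{equation}

\emph{Step III. A lower bound for $\mathcal T$.} Let $K$ be a large dyadic number, independent of $N$, and let $\Pi=P_{\le K}\otimes P_{\le K}$. We have
\[
\T_zu(x)=\int k_z(y)\tilde\chi(x+y_1,x+y_2)\,dy ,
\]
where $k_z\ge0$ is bounded by the heat kernel at time $\tau$ centered at $(0,z)$. By the Feynman--Kac formula and Jensen's inequality, the mass $f(z)$ of $k_z$ satisfies
\[
1\ge f(z)\ge\exp\Big(-\int_0^\infty e^{2s\Delta}v(z)\,ds\Big)\ge\exp(-C_VN^{\beta-1}).
\]

The function $(1-\Pi)\tilde\chi$ contributes $O(K^{-1/2})+o(1)$ to $\T_zu$. Indeed, Lemma~\ref{trace}(b) applies when one frequency is below $N^{1/2}$. The remaining part has norm $O(N^{-1})$, and \eqref{heattrace} applies to it. The function $\Pi\tilde\chi$ is smooth, and $z\to0$ on the support of $v$. Therefore
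\[
\T_zu=f(z)\T_0\Pi\tilde\chi+O(K^{-1/2})+o(1).
\]
By \eqref{pairFT}, the operator $\Pi H_2$ has norm $O_K(1)$ for $\tn\cdot$. So $\tn{\Pi(u-\tilde\chi)}\lesssim_K\tau$, and we conclude that
\begin{equation}\label{Tlow}
\mathcal T(x)=\Big(\int V_Nf\Big)\,a_{\le K}(x)^2\,\Xi+O(K^{-1/2})+o(1)\quad\text{in }L^2 .
\end{equation}
The coefficient $\int V_Nf$ is bounded below, because $\beta\le1$.

Finally use \eqref{cond}, then \eqref{ccr3}, then $a(h)=\int h(x)a_{\le K}(x)\,dx$ together with $\int h^2/g<\infty$, and then \eqref{ccr3} again:
\begin{align*}
\tfrac1{16}&\le2\|a(h)\Xi\|+o(1),\\
\|a(h)\Xi\|^2&\lesssim\int g\,\|a_{\le K}(x)\Xi\|^2dx\lesssim\Big(\int g\,\|a_{\le K}(x)^2\Xi\|^2dx\Big)^{1/2}+o(1).
\end{align*}
The constants do not depend on $K$. Choosing $K$ large in \eqref{Tlow}, we get $\liminf_N\int g\|\mathcal T\|^2>0$, uniformly for $0\le t\le T_0$. With \eqref{Imain}, this proves Theorem~\ref{sharp}. \qed

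\appendix

\section{Limit points}\label{app}

We call $\{\gamma^{(k)}\}$ a limit point if, along a subsequence, $\gamma_N^{(k)}(t)\to\gamma^{(k)}(t)$ weak* in the trace class for all $k$ and all $t\in[0,T]$. This includes the limit points in the product topology used in \cite{CH1,ESY1}.

We use two standard facts. Let $J$ be a rank one operator on $L^2(\R^{3k})$ with Schwartz kernel.

First, let $U\in C_c^\infty$. The operator $J^*U(x_{k+1}-x_j)\la\nabla_{k+1}\ra^{-1}$ is compact. Hence, if the kinetic energy per particle is bounded,
\begin{equation}\label{A1}
\la J,B^\pm_{U,j}\gamma_N^{(k+1)}\ra\to\la J,B^\pm_{U,j}\gamma^{(k+1)}\ra .
\end{equation}

Second, let $\gamma\ge0$ and $U\in L^1$. Lemma~\ref{trace}(a), applied to the eigenfunctions of $\gamma$, gives
\begin{multline}\label{A2}
\Big|\Big\la J,B^\pm_{U,j}\gamma-\Big(\int U\Big)B^\pm_{\delta,j}\gamma\Big\ra\Big|\\
\le C_J\int|U(z)|\min(1,|z|^{1/4})\,dz\ \Tr(1-\Delta_j)(1-\Delta_{k+1})\gamma .
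\end{multline}

\begin{proof}[Proof of Corollary~\ref{limit}]
Projecting the data to energies at most $EN$ and normalizing changes the marginals by $o(1)$ in trace norm, uniformly in time. So we may assume \eqref{data}. In \eqref{main-energy}, let $N\to\infty$ with $M$ fixed, and then let $M\to\infty$. This shows that the limit point satisfies the bound in \eqref{EC}.

Let $U\in C_c^\infty$ be a probability density. By \eqref{A1}, weak lower semicontinuity and Fatou's lemma, \eqref{main-KM} passes to the limit point for each fixed $M$. Now let $U$ concentrate at the origin, and use \eqref{A2} and Fatou's lemma again. Finally let $M\to\infty$.
\end{proof}

\begin{proposition}[A consequence of \cite{CHPS}]\label{conditional}
Let $\beta>0$, and let $V\in L^1$ be real and even. If the marginals of symmetric wave functions solve \eqref{bbgky} and satisfy \eqref{EC}, then every limit point satisfies \eqref{KM}.
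\end{proposition}

\begin{proof}
Test the Duhamel form of \eqref{bbgky} against $J$. By \eqref{EC} and Lemma~\ref{trace}(a), the potential term is $O(1/N)$. By \eqref{A1} and \eqref{A2}, the term $B_{N,j,k+1}\gamma_N^{(k+1)}$ converges to $bB_{j,k+1}\gamma^{(k+1)}$, where $b=\int V$. So the limit point is a mild solution of the Gross--Pitaevskii hierarchy with coupling $b$, and it satisfies the bound in \eqref{EC}.

The main theorem of \cite{CHPS} applies to such a solution, for either sign of $b$, when at each time it is a weak* limit of bosonic marginals. It states that
\[
\gamma^{(k)}(t_0+t)=\int\big(|S_t\phi\ra\la S_t\phi|\big)^{\otimes k}\,d\mu_{t_0}(\phi).
\]
Here $S_t$ is the flow of $i\partial_t\phi=-\Delta\phi+b|\phi|^2\phi$, and $\mu_{t_0}$ is the de Finetti measure at time $t_0$. By Chebyshev's inequality, $\mu_{t_0}$ is carried by $\{\|\phi\|_{H^1}^2\le C_0\}$.

On a time interval whose length depends only on $C_0$ and $b$, the local theory for the NLS bounds $S_t\phi$ in $L^\infty_tH^1\cap L^2_tW^{1,6}$. Hence $\nabla(|S_t\phi|^2S_t\phi)$ is bounded in $L^1_tL^2$. This gives \eqref{KM} on that interval, and finitely many such intervals cover $[0,T]$.
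\end{proof}

\end{document}
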